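# A short Galerkin proof of existence for the nonlocal Abels–Garcke–Grün system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frigeri proved that the nonlocal Navier–Stokes–Cahn–Hilliard system with unmatched densities, singular potential and non-degenerate mobility has global weak solutions satisfying the strong energy inequality. His proof passes through three successive limits. We prove the theorem, under weaker hypotheses, with one sequence of ordinary differential equations and one limit. We discretise the variable $a\varphi+F'(\varphi)$, which keeps the density positive. We use a scalar Galerkin space that contains the products of the velocity modes, which makes the energy identity exact.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded smooth domain, let $T>0$, and put $Q=\Omega\times(0,T)$. The nonlocal version of the model of Abels, Garcke and Grün [2] is

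$$
\begin{aligned}
&\partial_t(\rho u)+\operatorname{div}\big(u\otimes(\rho u+\widetilde J)\big)-\operatorname{div}(2\nu(\varphi)Du)+\nabla\pi=\mu\nabla\varphi+h,\qquad \operatorname{div}u=0,\\
&\partial_t\varphi+u\cdot\nabla\varphi=\operatorname{div}(m(\varphi)\nabla\mu),\qquad \mu=a\varphi-J*\varphi+F'(\varphi),
\end{aligned}
$$

with $u=0$ and $\partial_{\mathbf n}\mu=0$ on $\partial\Omega$. Here $D$ is the symmetric gradient, and

$$
(J*f)(x)=\int_\Omega J(x-y)f(y)\,dy,\qquad a=J*1,\qquad \rho=\rho(\varphi)=\alpha+\beta\varphi,\qquad \widetilde J=-\beta m(\varphi)\nabla\mu .
$$

The two fluids have densities $\alpha\pm\beta>0$. Thus $\rho\ge\rho_*:=\alpha-|\beta|>0$ whenever $|\varphi|\le1$.

**Notation.** We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, and $\bar f$ for the mean of $f$. Put $H=L^2(\Omega)$ and $V=H^1(\Omega)$. Let $G_{\rm div}$ and $V_{\rm div}$ be the closures of the solenoidal test fields in $L^2$ and $H^1_0$. Let $P$ be the orthogonal projection onto $G_{\rm div}$, and let $D(A)=H^2(\Omega)^d\cap V_{\rm div}$ be the domain of the Stokes operator. The symbol $C_w$ denotes weakly continuous functions.

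**Hypotheses.**

* **(H1)** $J\in W^{1,1}(\mathbb R^d)$ is even.
* **(H2)** $m$ and $\nu$ are continuous and strictly positive on $[-1,1]$.
* **(H3)** $F\in C^2(-1,1)$, $F'(s)\to\pm\infty$ as $s\to\pm1$, and $F''(s)+a(x)\ge c_0>0$ for all $s\in(-1,1)$ and a.e. $x\in\Omega$.
* **(H4)** $h\in L^2(0,T;V_{\rm div}')$.

By (H3), $F$ decreases near $-1$ and increases near $1$. So it is bounded below and extends to a continuous map $[-1,1]\to(-\infty,+\infty]$. As usual, $F=+\infty$ outside $[-1,1]$.

To a triple $(u,\varphi,\mu)$ we associate the fluxes

$$
q=\varphi u-m(\varphi)\nabla\mu,\qquad j=\rho u+\widetilde J=\alpha u+\beta q,
$$

and the functional

$$
\mathcal R(w)=\big(u,(j\cdot\nabla)w\big)-(2\nu(\varphi)Du,Dw)-(\varphi\nabla\mu,w)+\langle h,w\rangle .
$$

The energy and the dissipation are

$$
\mathcal E(u,\varphi)=\int_\Omega\Big(\tfrac12\rho|u|^2+\tfrac12a\varphi^2-\tfrac12\varphi\,J*\varphi+F(\varphi)\Big),\qquad
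\mathcal D=\int_\Omega\Big(2\nu(\varphi)|Du|^2+m(\varphi)|\nabla\mu|^2\Big).
$$

**Theorem.** *Assume (H1)–(H4). Let $u_0\in G_{\rm div}$ and $\varphi_0\in L^\infty(\Omega)$, with $F(\varphi_0)\in L^1(\Omega)$ and $|\bar\varphi_0|<1$. Then there exist*

$$
u\in C_w([0,T];G_{\rm div})\cap L^2(0,T;V_{\rm div}),\qquad \varphi\in C([0,T];H)\cap L^2(0,T;V),
$$

*with $u(0)=u_0$ and $\varphi(0)=\varphi_0$, such that the following hold.*

**(i)** *$|\varphi|<1$ a.e. in $Q$, and $\mu=a\varphi-J*\varphi+F'(\varphi)$ belongs to $L^2(0,T;V)$.*

**(ii)** *$\partial_t\varphi\in L^2(0,T;V')$ and $\partial_t(\rho u)\in L^{4/3}(0,T;D(A)')$. For a.e. $t$,*

$$
\langle\partial_t\varphi,\psi\rangle=(q,\nabla\psi)\quad\forall\psi\in V,\qquad
\langle\partial_t(\rho u),w\rangle=\mathcal R(w)\quad\forall w\in D(A). \tag{1}
$$

**(iii)** *For a.e. $s\in[0,T)$, including $s=0$, and for every $t\in[s,T]$,*

$$
\mathcal E(u(t),\varphi(t))+\int_s^t\mathcal D\le\mathcal E(u(s),\varphi(s))+\int_s^t\langle h,u\rangle. \tag{2}
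$$

This contains Theorem 1 of Frigeri [8]. His assumptions (A1)–(A3) and (A7)–(A9), together with his standing regularity assumption on $F$, imply (H1)–(H4). His conclusion $\varphi\in L^\infty(0,T;L^p(\Omega))$ follows from $|\varphi|<1$.

In the arXiv version of [8], Definition 1 prints the $\widetilde J$-term with $Dw$. The weak form of $\operatorname{div}(u\otimes\widetilde J)$ requires the full gradient, as in (1). This is the form used in the proof in [8] and in the restatement of the theorem in [10, §1].

## 2. Known proofs and what is new

An approximation of this system has to keep the density positive. It also has to preserve the mass balance $\partial_t\rho+\operatorname{div}j=0$, on which the kinetic energy identity rests. Two methods are known.

**Regularisation.** Frigeri [8] replaces $F$ by a potential defined on all of $\mathbb R$. Then $\varphi$ may leave $[-1,1]$, so $\rho$ is replaced by a positive nonlinear function. The energy identity is restored by three correction terms in the Galerkin momentum equation. To control these, he adds $\delta A^3u$ to the momentum equation and $-\delta\Delta\varphi$ to $\mu$. He then takes three successive limits.

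**Implicit time discretisation.** Abels, Depner and Garcke [1] use this for the local model, and Abels and Terasawa [3] for non-integrable kernels. Each time step is a nonlinear elliptic system, solved by the Leray–Schauder theorem and a characterisation of the subdifferential of the free energy. Frigeri notes that his theorem could also be reached in this way, by adding $-\delta\Delta\varphi$ and taking a further limit.

Later work on integrable kernels treats degenerate mobility [9] and two-dimensional strong solutions with constant mobility [10]. The latter takes the existence of weak solutions from [8]. I know of no simpler proof of the theorem than these two routes.

**The present proof** imposes the equations (1), with no added terms, on finite-dimensional spaces of test functions. It rests on three choices.

1. The scalar unknown is $v=a\varphi+F'(\varphi)$. Then $|\varphi|<1$ automatically, and $\rho$ remains affine and positive.
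2. The scalar space contains all products of two velocity modes. Then $|u|^2/2$ is an admissible test function in the mass balance.
3. The kernel is approximated by polynomials, so that $\mu$ is also admissible. The potential is made steeper near $\pm1$, so that the energy bound prevents blow-up of the ODE. Both approximations use the Galerkin index and need no separate limit.

No auxiliary PDE is solved, and neither degree theory nor maximal monotone operators are needed. We also dispense with Frigeri's conditions (A4)–(A6) on higher derivatives of $F$, with $a\ge0$, and with the Lipschitz conditions on $m'$ and $\nu$.

**Credit.** What is new is the scheme and the resulting proof. Taking the derivative of the entropy as the unknown is an idea from Alt–Luckhaus [4] and Jüngel's boundedness-by-entropy method [12]. The need to test a discrete mass balance with $|u|^2/2$, or with a projection of it, is well known in the numerical analysis of variable-density flow [11, 15]. Lemma 3 uses the mean-value argument of Kenmochi, Niezgódka and Pawłow [13] and a gradient estimate as in [7]. The compactness argument for the velocity follows Lions [14]. These arguments are given in full below.

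**Standard tools.** Besides basic measure theory, functional analysis and Sobolev space theory, we use three textbook facts.

* The Stokes eigenfunctions $w_1,w_2,\dots$ are smooth on $\overline\Omega$. Their span is dense in $G_{\rm div}$ and in $D(A)$ [16, Ch. I].
* $L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];H)$ [16, Ch. III].
* Carathéodory's theorem [6, Ch. 2]. Let $\Phi$ and $N$ be continuous on $\mathbb R^k$, vector- and matrix-valued respectively, and let $\eta\in L^1(0,T;\mathbb R^k)$. Then every initial value problem for $\xi'=\Phi(\xi)+N(\xi)\eta(t)$ has a maximal, locally absolutely continuous solution. If this solution is bounded, it is defined on all of $[0,T]$.

## 3. The Galerkin system

Let $B$ be an open ball centred at $0$ that contains $\overline\Omega-\overline\Omega$. For $K\in W^{1,1}(B)$, Young's inequality gives

$$
\|K*f\|\le\|K\|_{L^1(B)}\|f\|,\qquad \|\nabla(K*f)\|\le\|\nabla K\|_{L^1(B)}\|f\|. \tag{3}
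$$

Translations are continuous in $L^1$, so $a\in C^1(\mathbb R^d)$. Hence the inequality in (H3) holds for all $x\in\overline\Omega$.

Throughout, $n$ is large, $r_n=1-1/n$, and $C$ denotes constants independent of $n$.

**The kernel.** Let $\Pi_n$ be the space of polynomials of degree at most $n$. Polynomials are dense in $C^1$ of any closed ball, hence in $W^{1,1}(B)$ and in $V$. Taking even parts, we find even $J_n\in\Pi_n$ with $J_n\to J$ in $W^{1,1}(B)$. Note that $J_n*f\in\Pi_n$ for every $f\in H$.

**The potential.** For $|s|<1$, set

$$
F_n(s)=F(s)+\frac{(s^2-r_n^2)_+^3}{1-s^2},\qquad g_n(x,s)=a(x)s+F_n'(s).
$$

The added term is even and $C^2$, vanishes on $[-r_n,r_n]$, and tends to $+\infty$ at $\pm1$. It is convex, being a product of two nonnegative, nondecreasing, convex functions of $|s|$.

Hence $\partial_sg_n\ge c_0$, and $g_n(x,\cdot)$ is an increasing bijection of $(-1,1)$ onto $\mathbb R$. Let $b_n(x,\cdot)$ be its inverse. By the implicit function theorem,

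$$
b_n\in C^1(\overline\Omega\times\mathbb R),\qquad |b_n|<1,\qquad \partial_vb_n>0 .
$$

**The initial datum.** There are $\varphi_{0n}\in C^\infty(\overline\Omega)$ with

$$
|\varphi_{0n}|\le r_n,\qquad \varphi_{0n}\to\varphi_0\ \text{ in }H,\qquad F_n(\varphi_{0n})=F(\varphi_{0n})\to F(\varphi_0)\ \text{ in }L^1(\Omega). \tag{4}
$$

Indeed, let $\tau_n$ be the truncation of $\varphi_0$ at $\pm r_n$. By the monotonicity of $F$ near $\pm1$, we have $\inf F\le F(\tau_n)\le F(\varphi_0)$. So $\tau_n$ satisfies (4), by dominated convergence. Since $F$ is Lipschitz on $[-r_n,r_n]$, a sufficiently fine mollification of $\tau_n$, extended by zero, also satisfies (4).

Put $v_{0n}=g_n(\cdot,\varphi_{0n})\in C^1(\overline\Omega)$.

**The spaces.** Define

$$
W_n=\operatorname{span}\{w_1,\dots,w_n\},\qquad
S_n=\Pi_n+\operatorname{span}\{w_i\cdot w_k:\ i,k\le n\}+\mathbb R\,v_{0n}\ \subset C^1(\overline\Omega).
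$$

Let $u_{0n}$ be the $L^2$-projection of $u_0$ onto $W_n$.

**The equations.** We seek $v_n(t)\in S_n$ and $u_n(t)\in W_n$, with initial values $v_{0n}$ and $u_{0n}$. We set

$$
\varphi_n=b_n(\cdot,v_n),\qquad \mu_n=v_n-J_n*\varphi_n,\qquad \rho_n=\rho(\varphi_n).
$$

By construction,

$$
|\varphi_n|<1,\qquad \mu_n=a\varphi_n-J_n*\varphi_n+F_n'(\varphi_n),\qquad 1,\ \mu_n,\ |u_n|^2\in S_n. \tag{5}
$$

Let $q_n,j_n,\mathcal R_n,\mathcal D_n$ be the quantities of §1 for the triple $(u_n,\varphi_n,\mu_n)$. Let $\mathcal E_n(t)$ be its energy, computed with $J_n,F_n$ in place of $J,F$ and with $a$ unchanged. The Galerkin system is

$$
(\partial_t\varphi_n,\psi)=(q_n,\nabla\psi)\qquad\forall\psi\in S_n, \tag{6}
$$

$$
(\partial_t(\rho_nu_n),w)=\mathcal R_n(w)\qquad\forall w\in W_n. \tag{7}
$$

We have

$$
\partial_t\varphi_n=\partial_vb_n(\cdot,v_n)\,\partial_tv_n,\qquad \partial_t(\rho_nu_n)=\rho_n\partial_tu_n+\beta u_n\partial_t\varphi_n .
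$$

So, in bases of $S_n$ and $W_n$, the system reads $M(\xi)\xi'=\Psi(\xi)+\eta(t)$. Here $\xi$ is the coordinate vector of $(v_n,u_n)$, the maps $M$ and $\Psi$ are continuous and everywhere defined, and $\eta\in L^2(0,T)$ comes from $h$.

The matrix $M$ is block triangular. Its diagonal blocks are the Gram matrices of the two bases for the positive weights $\partial_vb_n(\cdot,v_n)$ and $\rho_n$. Thus $M$ is invertible, and Carathéodory's theorem gives a maximal solution on an interval $I_n\subset[0,T]$.

## 4. Estimates

**Lemma 1 (energy identity).** *For $s\le t$ in $I_n$,*

$$
\mathcal E_n(t)+\int_s^t\mathcal D_n=\mathcal E_n(s)+\int_s^t\langle h,u_n\rangle. \tag{8}
$$

*Proof.* Since $(u_n,\nabla\psi)=0$, multiplying (6) by $\beta$ gives the mass balance

$$
(\partial_t\rho_n,\psi)=(j_n,\nabla\psi)\qquad\forall\psi\in S_n .
$$

By (5) we may take $\psi=|u_n|^2/2$. Therefore

$$
(\partial_t(\rho_nu_n),u_n)-\frac d{dt}\int_\Omega\tfrac12\rho_n|u_n|^2=\big(\partial_t\rho_n,\tfrac12|u_n|^2\big)=\big(u_n,(j_n\cdot\nabla)u_n\big).
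$$

So (7) with $w=u_n$ becomes

$$
\frac d{dt}\int_\Omega\tfrac12\rho_n|u_n|^2+\int_\Omega2\nu(\varphi_n)|Du_n|^2=-(\varphi_n\nabla\mu_n,u_n)+\langle h,u_n\rangle .
$$

By (5) we may also take $\psi=\mu_n$ in (6). Since $J_n$ is even, this gives

$$
\frac d{dt}\int_\Omega\Big(\tfrac12a\varphi_n^2-\tfrac12\varphi_n\,J_n*\varphi_n+F_n(\varphi_n)\Big)+\int_\Omega m(\varphi_n)|\nabla\mu_n|^2=(\varphi_nu_n,\nabla\mu_n).
$$

Add the last two identities and integrate in time. ∎

By (3), (4) and the convergence $u_{0n}\to u_0$ in $L^2$,

$$
\mathcal E_n(0)\to\mathcal E(u_0,\varphi_0). \tag{9}
$$

The terms of $\mathcal E_n$ containing $a$ and $J_n$ are bounded, because $|\varphi_n|<1$. Moreover $F_n\ge\inf F$, $\rho_n\ge\rho_*$, and $2\|Du_n\|^2=\|\nabla u_n\|^2$. In (8) with $s=0$, we use

$$
\langle h,u_n\rangle\le\tfrac12(\min\nu)\|\nabla u_n\|^2+C\|h\|_{V_{\rm div}'}^2
$$

and obtain

$$
\sup_{I_n}\|u_n\|\le C,\qquad \sup_{I_n}\int_\Omega F_n(\varphi_n)\le C,\qquad \int_{I_n}\big(\|\nabla u_n\|^2+\|\nabla\mu_n\|^2\big)\le C. \tag{10}
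$$

**Lemma 2 (global existence).** *$I_n=[0,T]$.*

*Proof.* Fix $n$. Since $u_n$ is bounded, it suffices to show that $v_n$ is bounded on $I_n$. Suppose that $\|v_n(t_k)\|\to\infty$. The space $S_n$ is finite-dimensional, so along a subsequence $v_n(t_k)/\|v_n(t_k)\|$ converges uniformly to some nonzero $\psi\in S_n$.

The set $\{\psi\ne0\}$ has positive measure. On it $|v_n(t_k)|\to\infty$, so $|\varphi_n(t_k)|\to1$ and $F_n(\varphi_n(t_k))\to+\infty$. Since $F_n$ is bounded below, Fatou's lemma contradicts (10). ∎

**Lemma 3.** *The sequences $v_n$, $\mu_n$ and $\varphi_n$ are bounded in $L^2(0,T;V)$.*

*Proof.* By (3), $J_n*\varphi_n$ is bounded in $L^\infty(0,T;V)$. So $\nabla v_n$ is bounded in $L^2(Q)$, by (10). We next bound the mean of $v_n$.

Taking $\psi=1$ in (6) gives $\bar\varphi_n(t)=\bar\varphi_{0n}$. Put $\delta=(1-|\bar\varphi_0|)/3$. For large $n$ we have $|\bar\varphi_{0n}|\le1-2\delta$ and $r_n\ge1-\delta$. The function $\sigma=\bar\varphi_{0n}+\delta\operatorname{sgn}v_n$ then satisfies $|\sigma|\le1-\delta$, and so $|g_n(\cdot,\sigma)|\le C$.

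Since $v_n=g_n(\cdot,\varphi_n)$ and $g_n$ is increasing in $s$,

$$
v_n(\varphi_n-\bar\varphi_{0n})-\delta|v_n|=v_n(\varphi_n-\sigma)\ge g_n(\cdot,\sigma)(\varphi_n-\sigma)\ge-C .
$$

Integrate over $\Omega$. As $\varphi_n-\bar\varphi_{0n}$ is bounded and has mean zero, Poincaré's inequality gives

$$
\delta\int_\Omega|v_n|\le C+(v_n-\bar v_n,\varphi_n-\bar\varphi_{0n})\le C(1+\|\nabla v_n\|).
$$

Thus $v_n$, and hence $\mu_n$, is bounded in $L^2(0,T;V)$. Finally,

$$
\nabla v_n=\partial_sg_n(\cdot,\varphi_n)\nabla\varphi_n+\varphi_n\nabla a,
$$

so $c_0|\nabla\varphi_n|\le|\nabla v_n|+|\nabla a|$. ∎

## 5. Passage to the limit

The following standard lemma gives compactness of both $\varphi_n$ and $u_n$. It involves only fixed test functions, so we need no estimates for projections onto $S_n$.

**Lemma 4.** *Let $Y\subset X$ be separable Hilbert spaces with compact embedding. Let $f_n$ be bounded in $C([0,T];X)$. Suppose that, for each $w$ in a dense subset of $X$, the functions $(f_n(\cdot),w)_X$ with $n\ge n(w)$ are bounded in $H^1(0,T)$. Then there is $f\in C_w([0,T];X)$ such that, along a subsequence:*

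* *$f_n(t)\rightharpoonup f(t)$ in $X$ for every $t$, and $f_n\rightharpoonup f$ in $L^2(0,T;X)$;*
* *$\int_0^T(f_n,y_n)_X\to0$ whenever $y_n\rightharpoonup0$ in $L^2(0,T;Y)$.*

*Proof.* By the Arzelà–Ascoli theorem and a diagonal argument, along a subsequence $(f_n(\cdot),w)_X$ converges uniformly for every $w$ in a countable dense set. By boundedness the same holds for every $w\in X$. This defines $f$ and, with dominated convergence, proves the first assertion.

The adjoint $X\to Y'$ of the embedding is compact [5, Ch. 6], so $f_n(t)\to f(t)$ in $Y'$ for every $t$. By dominated convergence $f_n\to f$ in $L^2(0,T;Y')$, which gives the second assertion. ∎

We also use the following consequence of dominated convergence, on $\Omega$ or on $Q$.

> **(M)** If $c_n$ is bounded in $L^\infty$, $c_n\to c$ in measure, and $y_n\to y$ weakly (respectively strongly) in $L^2$, then $c_ny_n\to cy$ weakly (respectively strongly) in $L^2$.

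We pass to subsequences without relabelling. By (10) and Lemma 3,

$$
u_n\rightharpoonup u\ \text{ in }L^2(0,T;V_{\rm div}),\qquad \varphi_n\rightharpoonup\varphi,\quad\mu_n\rightharpoonup\mu\ \text{ in }L^2(0,T;V),
$$

with $u\in L^\infty(0,T;G_{\rm div})$. The fluxes $q_n$ and $j_n$ are bounded in $L^2(Q)$.

### Step 1. Strong convergence

Let $\psi$ be a polynomial. For $n\ge\deg\psi$, equation (6) bounds $(\varphi_n,\psi)$ in $H^1(0,T)$. So Lemma 4 applies to $\varphi_n$, with $X=H$ and $Y=V$. For a suitable representative of $\varphi$, we get $\varphi_n(t)\rightharpoonup\varphi(t)$ for every $t$. In particular $\varphi(0)=\varphi_0$, and $|\varphi(t)|\le1$ for every $t$. Moreover,

$$
\|\varphi_n-\varphi\|_{L^2(Q)}^2=\int_0^T(\varphi_n,\varphi_n-\varphi)-\int_0^T(\varphi,\varphi_n-\varphi)\to0 .
$$

We may therefore assume that $\varphi_n\to\varphi$ a.e. in $Q$. Then (M) applies with $c_n$ equal to any fixed continuous function of $\varphi_n\in[-1,1]$.

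Next let $w\in W_k$. By (10),

$$
|\mathcal R_n(w)|\le C_w\big(\|u_n\|\|j_n\|+\|\nabla u_n\|+\|\nabla\mu_n\|+\|h\|_{V_{\rm div}'}\big)
$$

is bounded in $L^2(0,T)$. By (7) for $n\ge k$, Lemma 4 applies to $z_n=P(\rho_nu_n)$, with $X=G_{\rm div}$ and $Y=V_{\rm div}$. Since also $\rho_nu\to\rho u$ in $L^2(Q)$,

$$
\rho_*\|u_n-u\|_{L^2(Q)}^2\le\int_0^T(z_n,u_n-u)-\int_0^T(\rho_nu,u_n-u)\to0 .
$$

By (M), the limit $z\in C_w([0,T];G_{\rm div})$ of $z_n$ satisfies

$$
z(t)=P\big(\rho(\varphi(t))u(t)\big)\ \text{ for a.e. }t,\qquad z(0)=P\big(\rho(\varphi_0)u_0\big). \tag{11}
$$

### Step 2. The singular terms

We have $F_n'\ge F'$ on $[0,1)$ and $F_n'\le F'$ on $(-1,0]$. So, by (H3), $|v_n|\to\infty$ at every point where $\varphi_n\to\pm1$. On the other hand, $\liminf|v_n|<\infty$ a.e. in $Q$, by Lemma 3 and Fatou's lemma. Hence $|\varphi|<1$ a.e. in $Q$.

Since $F_n=F$ on $[-r_n,r_n]$, it follows that

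$$
v_n\to a\varphi+F'(\varphi),\qquad F_n(\varphi_n)\to F(\varphi)\qquad\text{a.e. in }Q. \tag{12}
$$

The function $s\mapsto F_n(s)+as^2/2$ is convex and has derivative $v_n$ at $s=\varphi_n$. Therefore

$$
\inf F\le F_n(\varphi_n)\le F(0)+v_n\varphi_n-\tfrac12a\varphi_n^2\le C+|v_n| .
$$

So both sequences in (12) are bounded in $L^2(Q)$. By Vitali's theorem, both converge in $L^1(Q)$.

By (3), $J_n*\varphi_n\to J*\varphi$ in $L^2(Q)$. Hence $\mu=a\varphi+F'(\varphi)-J*\varphi$, which proves (i).

### Step 3. The equations

By (M), the sequences $q_n$, $j_n$, $\nu(\varphi_n)Du_n$ and $\varphi_n\nabla\mu_n$ converge weakly in $L^2(Q)$ to $q$, $j$, $\nu(\varphi)Du$ and $\varphi\nabla\mu$. Also $u_n\to u$ strongly in $L^2(Q)$.

Let $\psi$ be a polynomial and let $w\in\bigcup_kW_k$, so that $\nabla w$ is bounded. Multiply (6) and (7) by $\chi\in C_c^\infty(0,T)$, integrate by parts in time, and let $n\to\infty$. This gives

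$$
-\int_0^T(\varphi,\psi)\chi'=\int_0^T(q,\nabla\psi)\chi,\qquad -\int_0^T(\rho u,w)\chi'=\int_0^T\mathcal R(w)\chi . \tag{13}
$$

For $w\in D(A)$, Hölder's inequality and the embedding $H^1\subset L^6$ give

$$
\big|\big(u,(j\cdot\nabla)w\big)\big|\le\|u\|_{L^3}\|j\|\,\|\nabla w\|_{L^6}\le C\|u\|^{1/2}\|\nabla u\|^{1/2}\|j\|\,\|w\|_{H^2}.
$$

The three time-dependent factors lie in $L^\infty$, $L^4$ and $L^2$ of $(0,T)$, respectively. The other terms of $\mathcal R$ lie in $L^2(0,T;V_{\rm div}')$. Hence $\mathcal R\in L^{4/3}(0,T;D(A)')$.

Since also $q\in L^2(Q)$, the identities (13) extend by density to all $\psi\in V$ and $w\in D(A)$. This proves (ii). In particular,

$$
\varphi\in L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];H).
$$

### Step 4. Weak continuity of the velocity

For every $t$ we have $\rho(\varphi(t))\ge\rho_*$. By the Lax–Milgram lemma, the equation

$$
P\big(\rho(\varphi(t))\,y\big)=z(t)
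$$

has a unique solution $y\in G_{\rm div}$, and $\|y\|\le\|z(t)\|/\rho_*$. Redefine $u(t)$ to be this solution. By (11), this changes $u$ only on a null set of times, and $u(0)=u_0$.

Let $t_k\to t$. The sequence $u(t_k)$ is bounded, and $\varphi(t_k)\to\varphi(t)$ in $H$. By (M) and the weak continuity of $z$, every weak limit point of $u(t_k)$ solves the equation above. So it equals $u(t)$. Thus $u\in C_w([0,T];G_{\rm div})$.

### Step 5. The energy inequality

Write $\mathcal E(t)=\mathcal E(u(t),\varphi(t))$. By Steps 1 and 2, $\mathcal E_n\to\mathcal E$ in $L^1(0,T)$. So, along a subsequence, the set

$$
\mathcal T=\{t\in[0,T]:\ \mathcal E_n(t)\to\mathcal E(t)<\infty\}
$$

has full measure. It contains $0$, by (9).

By (M), $\sqrt{\nu(\varphi_n)}\,Du_n$ and $\sqrt{m(\varphi_n)}\,\nabla\mu_n$ converge weakly in $L^2(Q)$ to $\sqrt{\nu(\varphi)}\,Du$ and $\sqrt{m(\varphi)}\,\nabla\mu$. Hence $\int_s^t\mathcal D\le\liminf\int_s^t\mathcal D_n$. Letting $n\to\infty$ in (8) gives (2) for all $s\le t$ in $\mathcal T$.

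Finally, let $s\in\mathcal T$ and let $t\in(s,T]$ be arbitrary. Choose $t_k\in\mathcal T\cap(s,T]$ with $t_k\to t$. Then $\varphi(t_k)\to\varphi(t)$ in $H$, and a.e. along a subsequence. By Step 4 and (M),

$$
\sqrt{\rho(\varphi(t_k))}\,u(t_k)\rightharpoonup\sqrt{\rho(\varphi(t))}\,u(t)\quad\text{in }L^2(\Omega).
$$

The terms of $\mathcal E(t_k)$ containing $a$ and $J$ converge. Weak lower semicontinuity of the norm, and Fatou's lemma for the term containing $F$, then give $\mathcal E(t)\le\liminf\mathcal E(t_k)$. So (2) passes from $(s,t_k)$ to $(s,t)$. This proves (iii) and completes the proof of the theorem. ∎
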